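\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Entropies of Analytic Flows]{Topological Entropies of Equivalent Analytic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed manifold of dimension at least four we find a pair of equivalent real analytic flows, with only hyperbolic singularities, such that exactly one of them has zero topological entropy. This disproves an expectation of Sun, Young and Zhou. The bound on the dimension is sharp.
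\end{abstract}

\maketitle

\section{Introduction}

An {\em equivalence} between two flows is a homeomorphism carrying the oriented orbits of the first onto those of the second. We write $h(X)$ for the topological entropy of the time-one map of a vector field $X$. Ohno \cite{ohno} proved that the vanishing of entropy is preserved by equivalence when there are no fixed points. He gave a continuous counterexample with a fixed point and asked whether a differentiable one exists.

Sun, Young and Zhou \cite{syz} produced a $C^\infty$ counterexample by stopping, at one point, the suspension of Herman's minimal diffeomorphism of positive entropy \cite{her}. The resulting manifold has dimension at least five, and the vector field of zero entropy is flat at its singularity. At the end of their paper they predicted a positive answer to the following question:
\begin{quotation}
\noindent{\em Does equivalence of real analytic flows preserve zero entropy?}
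\end{quotation}

Liao and Sun \cite{ls} later obtained $C^2$ examples, on the same manifold, in which the growth of periodic orbits changes as well. More extreme examples exist among continuous flows \cite{ar,jq}. Lin and Tian \cite{lt} have constructed smooth diffeomorphisms in dimension three whose entropy is carried by a minimal Cantor set; these are natural substitutes for Herman's map, but the method of \cite{syz} would still give a flat singularity. In the other direction, invariance was proved by Gan and Yang \cite{gy} for a $C^1$ open and dense set of three-dimensional vector fields, and by Rego and Roma\~na \cite{rr} for large classes of suspensions stopped on a countable set.

We show that the answer to the question is negative on every closed manifold of dimension at least four, and that the singularities need not be degenerate at all. Some of our statements involve a function $\gamma$ and a point $p$ subject to the following condition.

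\medskip
\noindent{\bf (H)} $\gamma$ is of class $C^2$, $\gamma(p)=0$, and $\gamma>0$ at all other points.
\medskip

\noindent The squared distance to $p$ in an analytic Euclidean embedding is an analytic function satisfying {\bf (H)}. If $X(p)=0$, the identity is an equivalence between $X$ and $\gamma X$.

\begin{theorem}{\em (Main Theorem)}\label{main}
Let $M$ be a closed connected real analytic manifold with $\dim M\ge4$. There are real analytic vector fields $Y$ and $\wh Y$ on $M$ such that:
\begin{enumerate}
\item their flows are equivalent, have only hyperbolic singularities, and have no nonconstant periodic orbits;
\item $h(Y)=0$ and $h(\wh Y)>0$;
\item $\wh Y$ has a singularity $p$ such that $h(\gamma\wh Y)=0$ for every $\gamma$ satisfying {\bf (H)}.
\end{enumerate}
\end{theorem}

The flows of \cite{syz} have a single singularity and live on a manifold of Euler characteristic zero. On all such manifolds a single singularity is also possible in the analytic category.

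\begin{theorem}\label{one}
Let $M$ be as above, with $\chi(M)=0$. There is a real analytic vector field $X$ on $M$ with exactly one singularity $p$ such that $h(X)>0$ and $h(\gamma X)=0$ for every $\gamma$ satisfying {\bf (H)}.
\end{theorem}

Known results exclude examples in lower dimensions, so we obtain a complete list of the manifolds on which invariance holds.

\begin{corollary}\label{cor}
Fix one of the classes $C^r$ $(2\le r\le\infty)$ or real analytic. Zero entropy is invariant under equivalence of vector fields of this class on a closed connected manifold $M$ if and only if $\dim M\le3$.
\end{corollary}

As in \cite{ohno,syz}, entropy is destroyed by making a return time non-integrable. A hyperbolic saddle delays an orbit only logarithmically, so in the Main Theorem we keep the delay and change the measure. We suspend $g\times f$ and $\wh g\times f$, where $f$ has a horseshoe, $\wh g$ is an irrational rotation, and $g$ is an analytic circle diffeomorphism topologically conjugate to $\wh g$. The logarithm is integrable for the invariant measure of $\wh g$ but not for that of $g$. One surgery creates the saddles which cause the delay, and three more turn the underlying manifold into $M$. The idea of using hyperbolic saddles was suggested by the work of Saghin and Vargas \cite{sv} on Cherry flows, where the existence of a non-atomic invariant measure depends on the eigenvalues of the saddle.

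\section{Preliminaries}

\subsection{Notation and analytic structures}

Analytic means real analytic. We put $\T=\R/2\pi\Z$, and $B^k(\ep)$ is the open ball of radius $\ep$ about $0\in\R^k$. We write $u\asymp v$ if $u/v$ is bounded above and below by positive constants. The following facts are classical; see \cite{car,gra} and \cite[Chapter 2]{hir}.

\begin{enumerate}
\item[(A1)] A closed smooth manifold has a compatible analytic structure. A closed analytic manifold embeds analytically in a Euclidean space. On such manifolds smooth maps and vector fields are $C^\infty$ limits of analytic ones. In particular, diffeomorphic closed analytic manifolds are analytically diffeomorphic.
\item[(A2)] (Cartan's Theorem B.) If $U_1,U_2$ are open subsets of an analytic manifold, every analytic function on $U_1\cap U_2$ has the form $u_1-u_2$ with $u_i$ analytic on $U_i$.
\end{enumerate}

\subsection{Circle diffeomorphisms and close returns}

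The next lemma is a variant of Arnold's construction of singular conjugacies \cite{arn}. The facts about rotation numbers used in the proof are in \cite[Chapters 11, 12]{kh}.

\begin{lemma}\label{circle}
There is an orientation preserving analytic diffeomorphism $g$ of $\T$ with irrational rotation number whose unique invariant probability measure $\nu_g$ satisfies $\int-\log d(x,0)\,d\nu_g(x)=\infty$.
\end{lemma}

\begin{proof}
Let $g_c(x)=x+c+\frac12\sin x$. The rotation number $\varrho(c)$ of this lift is continuous, nondecreasing and nonconstant, and it is strictly increasing at each point of
$J=\{c:\varrho(c)\text{ is irrational}\}$.
The set $J$ is a nonempty $G_\delta$ in $\R$, so $J\times\T$ is a Baire space. For $c\in J$ the invariant probability measure $\nu_c$ is unique, and therefore depends continuously on $c$. Hence
$$
I(c,a)=\int-\log d(x,a)\,d\nu_c(x)
$$
is lower semicontinuous on $J\times\T$. We claim that $I$ is unbounded near every point $(c_*,a_*)$.

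Let $A$ be an open arc containing $a_*$. By Denjoy's theorem $g_{c_*}$ is minimal. By compactness, if $\delta>0$ is small and $|c-c_*|<\delta$, every orbit of $g_c$ meets $A$. Choose a rational number strictly between $\varrho(c_*)$ and $\varrho(c_*+\delta)$, and let $c_0$ be the largest parameter at which $\varrho$ takes this value. There are $c_i\in J$ decreasing to $c_0$, and we may assume that $\nu_{c_i}$ converges to a $g_{c_0}$-invariant measure $\nu$.

No iterate of the lift $g_{c_0}$ is a translation, because each is an entire function with a complex critical point. So $g_{c_0}$ has finitely many periodic points in $\T$. They carry $\nu$, and every orbit meets $A$, so $\nu$ has an atom $a\in A$. Then $I(c_i,a)\to\infty$, which proves the claim.

Thus the sets $\{I>N\}$ are open and dense, and $I(c,a)=\infty$ for some $(c,a)$. Conjugate $g_c$ by the rotation taking $a$ to $0$.
\end{proof}

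\subsection{Time changes and entropy}

By the variational principle, $h(X)$ is the supremum of the entropies of the ergodic measures of the flow. By Abramov's formula \cite{abr}, the special flow over an ergodic system $(F,\mu)$ with integrable roof $\tau$ has entropy $h_\mu(F)/\int\tau\,d\mu$. We also need the following standard fact.

\begin{lemma}\label{time}
Let $X$ be a smooth vector field on a closed manifold $\Omega$, let $K\subset\Omega$ be closed, and let $\alpha$ be a bounded positive $C^1$ function on $\Omega\setminus K$ such that $\alpha X$ is complete there. If $\nu$ is an $\alpha X$-invariant probability measure on $\Omega\setminus K$, then $\mu=\alpha\nu$ is a finite nonzero $X$-invariant measure on $\Omega$, with $\mu(K)=0$ and $\int\alpha^{-1}d\mu=1$.
\end{lemma}

\begin{proof}
Only the invariance needs proof. Let $\varphi_t$ be the flow of $X$. For every $C^1$ function $u$ with compact support in $\Omega\setminus K$ we have $\int Xu\,d\mu=\int\alpha Xu\,d\nu=0$. Applying this to the functions $u\circ\varphi_t$ shows that $\mu(\varphi_tA)=\mu(A)$ for every compact set $A$ whose $X$-orbits miss $K$. A point whose $X$-orbit meets $K$ fails to be recurrent for $\alpha X$ in one time direction, so these points form a null set. Inner regularity finishes the proof.
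\end{proof}

\subsection{Surgery on flows}

Let $X$ be an analytic vector field on a closed analytic $n$-manifold $\Omega$, not necessarily connected. Let $k,l\ge1$ and $k+l=n$.

\begin{definition}
A {\em transverse sphere} is a set $\Sigma\subset\Omega$ together with analytic coordinates
$$
(\theta,v,t)\in S^{k-1}\times B^{l+1}(\ep),\qquad v\in\R^l,\ t\in\R,
$$
on a neighborhood of it, in which $\Sigma=\{v=0,\ t=0\}$ and $X=c\,\partial_t$ for some positive function $c$.
\end{definition}

Off $\Sigma$ write $(v,t)=re$ with $r>0$ and $e\in S^l$. Let $\Omega^*$ be obtained from $\Omega\setminus\Sigma$ and $B^k(\ep)\times S^l$ by identifying $(\theta,re)$ with $(a,e)=(r\theta,e)$. This is the usual surgery on $\Sigma$ \cite[\S3]{mil}, and $\Omega^*$ is a closed analytic manifold. It is the disjoint union of $\Omega\setminus\Sigma$ and the sphere $\Sigma^*=\{0\}\times S^l$. Denote by $e_*\in S^l$ the unit vector in the $t$ direction.

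The next lemma is a polar blow-up. The two saddles it creates are mirror images of each other, like the halves of a Wilson plug \cite{wil}.

\begin{lemma}\label{surgery}
There is an analytic vector field $X^*$ on $\Omega^*$ such that:
\begin{enumerate}
\item on $\Omega\setminus\Sigma$ we have $X^*=\alpha X$, where $\alpha$ is analytic and positive, and $\alpha\asymp r$ near $\Sigma$;
\item on $B^k(\ep)\times S^l$, $X^*$ is a positive analytic function times the field
\begin{equation}\label{model}
\dot a=\langle e,e_*\rangle a,\qquad \dot e=e_*-\langle e,e_*\rangle e.
\end{equation}
\end{enumerate}
In particular $\Sigma^*$ is invariant, its only recurrent points are the singularities $(0,\pm e_*)$, and these are hyperbolic.
\end{lemma}

\begin{proof}
In polar coordinates the field $r\partial_t$ reads $\dot\theta=0$, $\dot r=\langle e,e_*\rangle r$, $\dot e=e_*-\langle e,e_*\rangle e$. So the analytic field \eqref{model} equals $(r/c)X$ on the overlap of the two pieces. By (A2), $\log(r/c)=u_1-u_2$, with $u_1$ analytic on $\Omega\setminus\Sigma$ and $u_2$ analytic on $B^k(\ep)\times S^l$. The fields $\exp(u_1)X$ and $\exp(u_2)$ times \eqref{model} agree on the overlap and define $X^*$. Near $\Sigma$ we have $\alpha=\exp(u_2)\,r/c\asymp r$. On $\Sigma^*$, \eqref{model} is the gradient of the height function. Its linear part at $(0,\pm e_*)$ is $\pm(I_k\oplus(-I_l))$.
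\end{proof}

Now let $\Psi$ be an equivalence from $(\Omega,X)$ to $(\wh\Omega,\wh X)$ which maps a transverse sphere $\Sigma$ onto a transverse sphere $\wh\Sigma$. Near $\Sigma$ it has the form
$$
\Psi(\theta,v,t)=\bigl(\wh\theta(\theta,v),\ \wh v(\theta,v),\ \wh t(\theta,v,t)\bigr),
$$
with $\wh t$ increasing in $t$. We call $\Psi$ {\em radial along $\Sigma$} if $\wh v$ is always a positive multiple of $v$. No bound on the ratio $|\wh v|/|v|$ is required.

\begin{lemma}\label{extend}
Suppose that $\Psi$ is radial along $\Sigma$. After a change of the component $\wh t$ in an arbitrarily small neighborhood of $\Sigma$, the restriction of $\Psi$ to $\Omega\setminus\Sigma$ extends, by $(0,e)\mapsto(0,e)$, to an equivalence from $X^*$ to $\wh X^*$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. For $v\ne0$ put $L=(|v|+|\wh v|)^{-1/2}$. As $v\to0$ we have $L\to\infty$, $L|v|\to0$ and $L|\wh v|\to0$, uniformly in $\theta$. Since $\wh t(\theta,0,0)=0$, there is $\delta'\in(0,\delta)$ such that for $0<|v|\le\delta'$,
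$$
L|v|<\delta,\qquad \wh t(\theta,v,-\delta)<-L|\wh v|,\qquad L|\wh v|<\wh t(\theta,v,\delta).
$$
Let $\kappa(\theta,v,\cdot)$ be the increasing piecewise linear function on $[-\delta,\delta]$ with nodes
$$
\pm\delta\mapsto\wh t(\theta,v,\pm\delta),\qquad \pm L|v|\mapsto\pm L|\wh v|.
$$
For $v=0$ replace the two inner nodes by $0\mapsto0$. Then $\kappa$ is jointly continuous. Take a continuous function $\psi(v)\in[0,1]$ which is $1$ near $0$ and $0$ for $|v|\ge\delta'$. On $\{|v|\le\delta',\ |t|\le\delta\}$ replace $\wh t$ by $\psi\kappa+(1-\psi)\wh t$. Each orbit segment in this set is still mapped increasingly onto the same segment as before. So the new map is again an equivalence, and it takes $\Sigma$ to $\wh\Sigma$.

We compare the direction $e$ of a small vector $(v,t)\ne0$ with the direction $\wh e$ of its new image $(\wh v,\wh t)$. If $v=0$, then $\wh e=e$. If $v\ne0$ and $|t|\le L|v|$, then $\wh t/|\wh v|=t/|v|$, and $\wh e=e$ because $\Psi$ is radial. In the remaining case $t/|v|$ and $\wh t/|\wh v|$ have the same sign and modulus greater than $L$, so $e$ and $\wh e$ lie within $1/L$ of the same pole $\pm e_*$. Hence $\wh r\to0$ and $|\wh e-e|\to0$ uniformly as $r\to0$.

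The extension is therefore a continuous bijection of compact manifolds, that is, a homeomorphism. It preserves oriented orbits off $\Sigma^*$ by Lemma~\ref{surgery}(1), and on $\Sigma^*$ by Lemma~\ref{surgery}(2).
\end{proof}

\section{Proof of Main Theorem}

Let $n=\dim M$ and $m=n-2\ge2$. Fix an analytic diffeomorphism $f$ of $S^m$, isotopic to the identity, which has
\begin{itemize}
\item a compact invariant set $\Lambda$ on which it is conjugate to the full shift on two symbols;
\item a fixed point $w_2\notin\Lambda$ with $Df(w_2)=\frac12I$.
\end{itemize}
To obtain $f$, start with a smooth diffeomorphism having a Smale horseshoe and such a sink, and approximate it by (A1). Then restore the $1$-jet at $w_2$ by composing with an element of $GL(m+1,\R)$ near the identity; this group acts transitively on the frames of $S^m$. The horseshoe persists. By Poincar\'e's linearization theorem there is an analytic chart $\zeta$ with $\zeta(0)=w_2$ and $f(\zeta(v))=\zeta(v/2)$. Fix also a point $w_1\notin\Lambda\cup\{w_2\}$.

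Let $g$ be given by Lemma~\ref{circle}. We use the same letter for its lift with $x<g(x)<x+2\pi$. By Denjoy's theorem there are a rotation $\wh g(x)=x+\tau$ and an orientation preserving circle homeomorphism, with lift $H$, such that $Hg=\wh gH$ and $H(0)=0$. Put
$$
E=(\T\times\R\times S^m)\big/\bigl((x,s+1,w)\sim(g(x),s,f(w))\bigr),
$$
with the suspension field $\partial_s$. It is an $S^m$-bundle over the mapping torus $T$ of $g$, which is a $2$-torus. The only invariant probability measure of the induced flow on $T$ is $\nu_g\times ds$. Define $\wh E$ and $\wh T$ in the same way from $\wh g$.

Choose $x_1>0$ so small that $g(x_1)<2\pi$. By (A1), $\R/g$ is analytically diffeomorphic to $\R/\Z$. So there is an increasing analytic diffeomorphism $\beta$ of $\R$ with $\beta\circ g=\beta+1$ and $\beta(x_1)=0$. We define three transverse spheres in $E$ by giving their coordinates:
\begin{align*}
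\Sigma_0:&\quad (w,v,t)\mapsto\bigl(v,\ \tfrac12+t,\ w\bigr), && w\in S^m,\ v\in\R;\\
\Sigma_1:&\quad (x,v,t)\mapsto\bigl(x,\ t,\ \zeta_1(v)\bigr), && x\in\T,\ v\in\R^m;\\
\Sigma_2:&\quad (x,v,t)\mapsto\bigl(x,\ 1-\beta(x)+t,\ \zeta(2^{-\beta(x)}v)\bigr), && x\in\R/g,\ v\in\R^m.
\end{align*}
Here $\zeta_1$ is an analytic chart centered at $w_1$, and $\R/g$ is identified with the circle by $\beta$. The last formula is well defined, since replacing $x$ by $g(x)$ gives an equivalent point.

The circles $\Sigma_1,\Sigma_2$ project to simple closed curves $C_1,C_2\subset T$ which cross exactly once. The sphere $\Sigma_0$ is the fiber over $(0,\frac12)\notin C_1\cup C_2$. The three spheres are disjoint. Define $\wh\Sigma_i\subset\wh E$ by the same formulas, using $\wh\beta(x)=(x-H(x_1))/\tau$.

\begin{lemma}\label{equiv}
There is an equivalence $\Psi:E\to\wh E$ which maps each $\Sigma_i$ onto $\wh\Sigma_i$, is radial along each $\Sigma_i$, and preserves the coordinate $w$.
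\end{lemma}

\begin{proof}
For $x\in(x_1,g(x_1))$ let $\kappa_x$ be the increasing piecewise linear homeomorphism of $[0,1]$ with the single interior node $1-\beta(x)\mapsto1-\wh\beta(H(x))$. For the other $x\in\T$ let $\kappa_x$ be the identity. Since $\beta$ and $\wh\beta\circ H$ agree at both ends of the arc, $\kappa_x$ depends continuously on $x$. The formula
$$
\Psi(x,s,w)=(H(x),\kappa_x(s),w),\qquad 0\le s\le1,
$$
respects the identifications and defines an equivalence taking $\Sigma_i$ to $\wh\Sigma_i$. Along $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$ we have, respectively,
$$
\wh v=H(v),\qquad \wh v=v,\qquad \wh v=2^{\wh\beta(H(x))-\beta(x)}v.
$$
In the first case $v$ is a real number and $H(v)$ has the same sign. So in each case $\wh v$ is a positive multiple of $v$.
\end{proof}

Apply Lemma~\ref{surgery} to $\Sigma_0,\Sigma_1,\Sigma_2$ in turn, and call the resulting manifold $E'$. Define $\wh E'$ likewise.

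\begin{lemma}\label{sphere}
The manifolds $E'$ and $\wh E'$ are diffeomorphic to $S^n$.
\end{lemma}

\begin{proof}
An isotopy from the identity to $f$ gives a smooth trivialization $E\cong T\times S^m$, which we can choose to agree with the coordinate $w$ near $s=\frac12$. Let $P$ be $T$ with a small open disc about $(0,\frac12)$ removed. Surgery on $\Sigma_0$ gives
$$
(P\times S^m)\cup(\partial P\times D^{m+1})=\partial(P\times D^{m+1}).
$$
The surface $P$ is a disc with two bands, running along $C_1$ and $C_2$. So $P\times D^{m+1}$ is an orientable handlebody with two $1$-handles, and its boundary is $(S^1\times S^{n-1})\#(S^1\times S^{n-1})$. Projection to $P$ is an isomorphism on fundamental groups. Hence $\Sigma_1$ and $\Sigma_2$ are freely homotopic to the circles $S^1\times\{\mathrm{pt}\}$ of the two summands. Homotopic embeddings of a closed $1$-manifold are isotopic when $n\ge4$, so we may assume that they are these circles.

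Surgery on $S^1\times\{\mathrm{pt}\}\subset S^1\times S^{n-1}$ with the product framing gives $S^n$. Any other framing differs from it by a loop in $O(n-1)$. This loop acts as a diffeomorphism of $S^1\times S^{n-1}$ fixing the circle, so the result is again $S^n$. Thus $E'\cong S^n\#S^n\cong S^n$, and the same argument applies to $\wh E'$.
\end{proof}

It remains to attach $M$. By (A1), $M$ carries the gradient field of an analytic Morse function with respect to an analytic metric. Let $q'\in M$ be a regular point, with analytic flow box coordinates $(v,t)$.

Near the circle $\Sigma_0^*\subset E'$ we have the coordinates $(a,e)=(rw,e)$, where
$$
(x,s-\tfrac12)=re,\qquad e\in S^1.
$$
From now on $r$ and $e$ refer to these coordinates. Let $e_0=(1,0)$ and $q=(0,e_0)\in\Sigma_0^*$. This is a regular point. As flow box coordinates at $q$, assign $(v,t)$ to the image of $(v,e_0)$ under the time-$t$ map of \eqref{model}.

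The pair $\Sigma_3=\{q,q'\}$ is a transverse sphere, with $k=1$, in the disjoint union $E'\sqcup M$. Lemma~\ref{surgery} gives an analytic vector field $Y$ on $E'\#M$. In the same way we get $\wh Y$ on $\wh E'\#M$. By Lemma~\ref{sphere} and (A1), both manifolds are analytically diffeomorphic to $M$, so we may regard $Y$ and $\wh Y$ as fields on $M$.

\begin{prop}\label{prop}
The flows of $Y$ and $\wh Y$ are equivalent, and their singularities are hyperbolic.
\end{prop}

\begin{proof}
The singularities are the critical points of the Morse function and the eight saddles created by the surgeries. Multiplying a field by a positive function preserves hyperbolicity.

Lemmas~\ref{equiv} and~\ref{extend} give an equivalence $E'\to\wh E'$. In the coordinates $(a,e)$ it is the identity on $\Sigma_0^*$, and nearby it preserves $w=a/|a|$. The flow of \eqref{model} also preserves $a/|a|$, so $v/|v|=a/|a|$ in the flow box at $q$. Therefore this equivalence, together with the identity of $M$, is radial along $\Sigma_3$. Apply Lemma~\ref{extend} once more.
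\end{proof}

The set $E^\circ=E\setminus(\Sigma_0\cup\Sigma_1\cup\Sigma_2)$ is an open $Y$-invariant subset of $E'\#M$. Its complement consists of $\Sigma_0^*\setminus\{q\}$, $\Sigma_1^*$, $\Sigma_2^*$, $\Sigma_3^*$ and $M\setminus\{q'\}$. Each orbit there is part of an orbit of a gradient flow, so
\begin{equation}\label{outside}
\text{every recurrent point outside $E^\circ$ is a singularity.}
\end{equation}
On $E^\circ$ we have $Y=\alpha\,\partial_s$, where $\alpha$ is the product of the four factors given by Lemma~\ref{surgery}(1). It is analytic, positive and bounded. For small $r$, the first factor is comparable to $r$, the next two to $1$, and the last to the distance from $q$ in $E'$. Thus
\begin{equation}\label{speed}
\alpha\asymp r\,(r+|e-e_0|)\qquad\text{for small }r.
\end{equation}
Both statements also hold for $\wh Y$, which equals $\wh\alpha\,\partial_s$ on $\wh E^\circ$. Let $p$ be the singularity $(0,e_*)\in\wh\Sigma_0^*$.

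\begin{theorem}\label{zero}
Every ergodic probability measure of $Y$ is the Dirac measure at a singularity. The same is true of $\gamma\wh Y$ whenever $\gamma$ satisfies {\bf (H)} at $p$.
\end{theorem}

\begin{proof}
By \eqref{outside} it is enough to exclude invariant probability measures on $E^\circ$ and $\wh E^\circ$. Suppose that $Y$ has one on $E^\circ$. Lemma~\ref{time} gives a finite nonzero $\partial_s$-invariant measure $\mu$ on $E$ with $\int\alpha^{-1}d\mu=1$. Its projection to $T$ is a positive multiple of $\nu_g\times ds$. By \eqref{speed}, $\alpha=O(r)$. So for suitable $c,\ep>0$,
$$
1\ge c\int_{|x|<\ep}\int_{-\ep}^{\ep}\frac{dt}{\sqrt{x^2+t^2}}\,d\nu_g(x)
\ge 2c\int_{|x|<\ep}\log\frac{\ep}{|x|}\,d\nu_g(x).
$$
The right side is infinite by Lemma~\ref{circle}, a contradiction.

For $\gamma\wh Y$ the same argument gives $\mu$ with $\int(\gamma\wh\alpha)^{-1}d\mu=1$, whose projection to $\wh T$ is a positive multiple of $dx\,ds=r\,dr\,de$. The $C^2$ function $\gamma$ has a minimum at $p$, so $\gamma=O(r^2+|e-e_*|^2)$. Hence
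$$
1\ge c\int_0^\ep\int_{|e-e_*|<\ep}\frac{de\,dr}{r^2+|e-e_*|^2}=\infty,
$$
which is again a contradiction.
\end{proof}

\begin{theorem}\label{pos}
The field $\wh Y$ has positive topological entropy.
\end{theorem}

\begin{proof}
Let $\mu$ be the product of normalized Lebesgue measure on $\T$ and the $(\frac12,\frac12)$ Bernoulli measure on $\Lambda$. It is ergodic for $\wh g\times f$, with entropy $\log2$. The suspension of $\T\times\Lambda$ is compact and misses $\wh\Sigma_1\cup\wh\Sigma_2$. The orbit of $(x,0,w)$ also misses $\wh\Sigma_0$, except for countably many $x$. On the remaining orbits the flow of $\wh Y$ is the special flow over $\wh g\times f$ with roof $\int_0^1\wh\alpha(x,s,w)^{-1}ds$.

On this suspension $1/\wh\alpha$ is bounded outside $\{r<\ep\}$. By \eqref{speed}, the contribution of $\{r<\ep\}$ to the $\mu$-integral of the roof is at most a constant times
$$
\int_0^\ep\int_{S^1}\frac{r\,de\,dr}{r\,(r+|e-e_0|)}<\infty.
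$$
So the roof is integrable, and Abramov's formula gives a $\wh Y$-invariant probability measure of positive entropy.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
By Theorem~\ref{zero}, $h(Y)=h(\gamma\wh Y)=0$ and $Y$ has no nonconstant periodic orbits. Proposition~\ref{prop} now gives (1), and Theorem~\ref{pos} completes (2). \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
For $\dim M\ge4$ apply Theorem~\ref{main}. The converse is a consequence of known results; compare \cite{rr}. Let $\dim M\le3$ and let $X$ be a $C^2$ field with an ergodic measure of positive entropy. Ruelle's inequality, applied to $X$ and $-X$, gives a positive and a negative Lyapunov exponent. So $\dim M=3$, and the only zero exponent is in the flow direction.

Lian and Young \cite{ly} proved that a $C^2$ flow which has an ergodic measure of positive entropy with only one zero exponent has a horseshoe. In particular it has a compact invariant set of positive entropy containing no fixed points. By Ohno's theorem for flows without fixed points \cite{ohno}, the image of this set under any equivalence also has positive entropy. \hfill$\Box$

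\section{Flows with One Singularity}

For Theorem~\ref{one} we place a horseshoe in the fibers over a torus flow with one singularity, and shrink it to a point as the base point approaches the singularity. Again $m=\dim M-2$.

Fix an irrational $\omega>0$. On $\T^2$, with points $b=(x,y)$, consider
$$
B=\omega(1-\cos y)\,\partial_x+(1-\cos x)\,\partial_y .
$$
Flows of this kind go back to Oxtoby \cite{oxt}. The only zero of $B$ is the origin $o$, and we write $|b|=d(b,o)$. Put $s=x+y$ and $\sigma=Bs$, so that $\sigma\asymp|b|^2$.

\begin{lemma}\label{base}
\begin{enumerate}
\item Normalized Lebesgue measure is the only $B$-invariant probability measure without an atom at $o$. Along almost every orbit, $s(t)/t\to1+\omega$ as $t\to\pm\infty$.
\item There are $C^\infty$ functions $\rho,\lambda$ on $\T^2$ with $\rho\asymp|b|^2$, $\lambda(o)=0$ and $B\rho=\lambda\rho$.
\end{enumerate}
\end{lemma}

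\begin{proof}
(1) On $\R^2$ the function $G=(x-\sin x)-\omega(y-\sin y)$ is a first integral. Its derivative in the direction $(1,-1)$ is $\sigma$, so $(s,G)$ is a homeomorphism of $\R^2$. Countably many levels of $G$ meet $(2\pi\Z)^2$. Their orbits converge to $o$ in one time direction, and so form a null set for every invariant probability measure without an atom at $o$.

Every other level is a single orbit. On these orbits the flow is a special flow, with roof bounded below, over the return map to the circle $s=\pi$. In the coordinate $G$ modulo $2\pi(1+\omega)$ this map is translation by $-2\pi$, which is uniquely ergodic. So there is at most one measure of the stated kind. Lebesgue measure is one, because $\operatorname{div}B=0$, and by uniqueness it is ergodic. The last assertion is Birkhoff's theorem for $\sigma$.

(2) The function $u(x)=(6(x-\sin x))^{1/3}=x+O(x^3)$ is analytic near $0$. In the local coordinates $\xi=u(x)$, $\eta=\omega^{1/3}u(y)$,
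$$
B=k\,(\eta^2\partial_\xi+\xi^2\partial_\eta),\qquad k=\tfrac12\omega^{1/3}u'(x)u'(y).
$$
For $\rho=\xi^2+\xi\eta+\eta^2$ this gives $B\rho=k(\xi+\eta)\rho$. Extend the germ of $\rho$ to a smooth function which is positive off $o$, and put $\lambda=B\rho/\rho$.
\end{proof}

We use the familiar $C^0$ persistence of Smale's horseshoe in the following form.

\begin{lemma}\label{horse}
There are $r_0,\delta>0$ and a smooth map $V:\T\times\R^m\to\R^m$, vanishing for $s$ near $0$ and for $|w|\ge r_0$, with the following property. Let $\widetilde V$ be $C^1$ with $|\widetilde V-V|\le\delta$ on $[\pi,\infty)\times\{|w|\le r_0\}$. Then for each $N$ the equation $dw/ds=\widetilde V(s,w)$ has $2^N$ solutions on $[\pi,\pi+2\pi N]$ lying in $\{|w|\le r_0\}$, any two of which are at least $\frac12$ apart at some $s\in\pi+2\pi\Z$.
\end{lemma}

\begin{proof}
Let $D$ be the closed unit ball of $\R^{m-1}$ and $Q_\pm=(\pm[\frac14,\frac34])\times D$. On $Q_\pm$ put $F(u,v)=(8|u|-4,A_\pm v)$. Here $A_\pm$ are invertible affine maps taking $D$ to disjoint subsets of its interior, chosen so that $F$ preserves orientation. By the disc theorem \cite[Chapter 8]{hir}, $F$ extends to the end of a compactly supported isotopy of $\R^m$. Let $V$ generate this isotopy during $\pi+1\le s\le2\pi-1$ and vanish for the other $s\in\T$. Choose $r_0$ so that $B^m(r_0-1)$ contains $Q_\pm$ and the support of the isotopy.

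By Gronwall's inequality, if $\delta$ is small, the solutions for $\widetilde V$ starting in $Q_\pm$ at $s=\pi+2\pi j$ stay in $B^m(r_0)$ for one period. They define maps $F_j=(8|u|-4+e_j,\,F_j')$ with $|e_j|\le1$ and $F_j'(Q_\pm)\subset D$. Given signs $\iota_j$, $j\in\Z/N$, define a continuous map of $\prod_jQ_{\iota_j}$ by
$$
u_j\mapsto\tfrac18\iota_j\bigl(u_{j+1}+4-e_j(u_j,v_j)\bigr),\qquad v_{j+1}\mapsto F_j'(u_j,v_j)\qquad(0\le j<N).
$$
It takes this convex set into itself, so it has a fixed point by Brouwer's theorem. A fixed point gives a solution with $w(\pi+2\pi j)\in Q_{\iota_j}$ for $0\le j<N$. Finally, $d(Q_+,Q_-)=\frac12$.
\end{proof}

For $(b,z)\in\T^2\times\R^m$ put
$$
Z_0(b,z)=\lambda z+\sigma\rho\,V(s,z/\rho)-\ep|z|^2z,
$$
where $\ep>0$ is so small that $\ep r_0^3\rho^2/\sigma\le\delta/2$. The middle term vanishes for $b$ near $o$, so $Z_0$ is smooth. Let $C=1+\max|V|\cdot\sup(\sigma/\rho)$. Choose $R>r_0\max\rho$ so large that $\lambda R^2+C\rho^2R<\frac\ep2R^4$ on $\T^2$. Set $U=\T^2\times\{|z|\le R\}$ and $p=(o,0)$.

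For every $\ep'>0$ there is an analytic map $Z$ with
\begin{equation}\label{approx}
|Z-Z_0|\le\ep'(\rho^2+|z|^4)\quad\text{on }U.
\end{equation}
Indeed, approximate $Z_0$ in $C^4(U)$ by a polynomial in $z$ whose coefficients are trigonometric polynomials. Subtract the polynomial of degree at most three in $(\sin x,\sin y,z)$ which has the same $3$-jet at $p$ as the error. The new error is $C^4$ small and has zero $3$-jet at $p$, so Taylor's formula gives \eqref{approx}.

Take $\ep'\le\min\{1,\ep/(2R)\}$ so small that $\ep'(\rho+r_0^4\rho^3)/\sigma\le\delta/2$, and let $X=(B,Z)$ on $U$. Then
\begin{equation}\label{radial}
\langle Z,z\rangle\le\lambda|z|^2+C\rho^2|z|-\tfrac\ep2|z|^4 .
\end{equation}
Hence $X$ points into $U$ along $\partial U$, and all orbits in the fiber over $o$ converge to $p$. In particular $p$ is the only zero of $X$ in $U$.

Off this fiber put $w=z/\rho$ and use $s$ as time. Since $B\rho=\lambda\rho$, we have $dw/ds=(Z-\lambda z)/(\sigma\rho)$. The choice of $\ep$ and $\ep'$ gives
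\begin{equation}\label{close}
|dw/ds-V(s,w)|\le\delta\quad\text{for }|w|\le r_0,
\end{equation}
while \eqref{radial} gives, with $C'=C\sup(\rho/\sigma)$,
\begin{equation}\label{growth}
\langle dw/ds,w\rangle\le C'|w|\quad\text{for }|z|\le R.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem~\ref{one}.}

\noindent{\bf Step 1.} We extend $X$ to $M$. Embed $U$ analytically in a chart of $M$, as a tubular neighborhood of a round torus, and let $W$ be the closure of its complement. Then $W$ is connected and $\chi(W)=0$. By Asimov's theorem \cite{asi}, a compact connected manifold of dimension at least four with Euler characteristic zero carries a nonsingular Morse--Smale field pointing outward along the boundary. Such fields form a $C^1$ open set \cite{pal}, so by (A1) there is an analytic one on $W$. Its recurrent points lie on finitely many periodic orbits.

Parametrize a neighborhood of $\partial U$ by $\partial U\times(-t_0,t_0)$, using the flow on $W$ for negative times and the flow on $U$ for positive times. This collar is analytically compatible with the interiors of $U$ and $W$, and in it both fields are $\partial_t$. We obtain an analytic field on an analytic manifold. By uniqueness of gluing \cite[Chapter 8]{hir} this manifold is diffeomorphic to $M$, and by (A1) analytically so. Call the field $X$ again. Its only zero is $p$.

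\medskip
\noindent{\bf Step 2.} We show that $h(X)>0$. Fix a $B$-orbit with $s(0)=\pi$ and $s(t)/t\to1+\omega$, and let $t_N$ be the time at which $s=\pi+2\pi N$. By \eqref{close} and Lemma~\ref{horse} there are $2^N$ orbit segments of $X$ over it, any two of which are at least $\frac12\min_{s=\pi}\rho$ apart in $U$ at some time in $[0,t_N]$. Therefore $h(X)\ge(1+\omega)\log2/(2\pi)$.

\medskip
\noindent{\bf Step 3.} We show that $h(\gamma X)=0$. An ergodic measure is carried either by a periodic orbit in $W$ or by the orbits which stay in $U$ for all time. Suppose that one of the second kind differs from the Dirac measure at $p$. Lemma~\ref{time} gives a finite nonzero $X$-invariant measure $\mu$ on $U$ with $\mu(\{p\})=0$ and $\int\gamma^{-1}d\mu=1$. The fiber over $o$ is $\mu$-null, because its orbits converge to $p$. By Lemma~\ref{base}, $\mu$ projects to a positive multiple of Lebesgue measure on $\T^2$.

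Thus $\mu$-almost every point is reached from $U\cap\{s=\pi\}$ within $s$-time $2\pi$. On that section $|w|\le R/\min_{s=\pi}\rho$. By \eqref{growth}, $|w|$ is bounded $\mu$-almost everywhere, that is, $|z|=O(|b|^2)$. Since $\gamma=O(|b|^2+|z|^2)$, there is $c>0$ with
$$
1=\int\gamma^{-1}d\mu\ge c\int_{\T^2}|b|^{-2}\,db=\infty.
$$
This contradiction shows that all ergodic measures of $\gamma X$ have zero entropy. \hfill$\Box$

\medskip
\noindent{\bf Final note.}
Our surgeries create non-transverse saddle connections. We do not know whether the flows in Theorem~\ref{main} can be taken Kupka--Smale. Nor do we know whether an analytic pair can be obtained, as the smooth pair of \cite{syz} is, by stopping one nonsingular field at a single point in two ways.

\end{document}
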